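# Separate entanglement and control transitions in the Bernoulli circuit with global feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the quantum Bernoulli circuit with a global adder, the entanglement transition is believed to coincide with the control transition, and hence to be visible in a local order parameter. We prove that the two do not coincide. Control sets in at rate $p=1/2$. On a whole interval below this rate the order parameter vanishes, yet trajectories obey an area law and any reference system is purified in time $O(L\log L)$. The reason is that the adder becomes local, up to carries, when the register is multiplied by three. The proof treats the original qubit model with Haar gates and Born probabilities, without replicas or a large-dimension limit.

---

Measurements interspersed with unitary dynamics can drive a transition from volume-law to area-law entanglement [1], accompanied by a change from slow to fast purification [2]. Detecting it generally requires access to individual trajectories. Feedback offers a possible shortcut, because it produces control transitions that appear in ordinary expectation values. The shortcut works only if the two transitions occur at the same point.

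Iadecola, Ganeshan, Pixley, and Wilson [3] proposed a model with this property. They quantized the Bernoulli map under probabilistic control [4], using an adder that acts on the entire register. Their simulations of up to 20 qubits indicated a single transition, at $p\approx1/2$, from volume-law chaos to a controlled phase.

Local feedback was later found to separate the two transitions, both in circuits with absorbing states [5,6] and in variants of the Bernoulli circuit [7–9], one of which has been run on hardware [10]. Long-range feedback can merge them [11]. For the original adder, Pan *et al.* [8] extended the simulations to 24 qubits, placed the entanglement transition at $0.485(3)$, and attributed the coincidence to the adder's nonlocality. To our knowledge this remains the accepted picture.

In this paper we show that it fails in the thermodynamic limit: the model of Ref. [3] has an uncontrolled area-law phase below $p=1/2$.

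Several earlier ideas enter the proof. Piroli *et al.* [6] argued, for local feedback, that a tenuously connected network obeys an area law at finite local dimension. Our main estimate adapts disagreement percolation [12] and swapping arguments [13] from probabilities to amplitudes. The passage from decoupling across a buffer to an entropy bound follows the strategy of Ref. [14]. One geometric estimate is a version of the absence of points of increase for random walks [15].

*Model.* For even $L$, identify the basis state $|b_1\cdots b_L\rangle$ with the integer $X=\sum_i b_i2^{L-i}$, and write $b=b_1$ and $m=b_L$. Each time step is of one of two kinds.

- With probability $1-p$ it is a Bernoulli step $\mathsf B$: a cyclic left shift, followed by a fresh Haar-random gate $U$ on the last two qubits.
- With probability $p$ it is a control step $\mathsf C$: the last qubit is measured and reset, the register is shifted right, and a constant conditioned on $b$ is added coherently.

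Explicitly,

$$
\begin{aligned}
\mathsf B:&\quad X\mapsto 2X-2^Lb+a-2m &&\text{with amplitude }U_{a,\,2m+b},\quad a=0,\dots,3,\\
\mathsf C:&\quad X\mapsto (X-m)/2+K_b &&\text{with outcome }m.
\end{aligned}\tag{1}
$$

The constants $K_0=(2^{L-1}+1)/3$ and $K_1=(2^L-1)/3$ are the strings $00101\cdots011$ and $0101\cdots01$ of Ref. [3]. They steer the system toward the two Néel states, which are detected by $\mathcal O=-L^{-1}\sum_iZ_iZ_{i+1}$.

The initial state is any pure state of the chain and a reference system. At time $t$, let $S_A$ be the entropy in bits of the first $j$ qubits, for any $j$, and let $S_{\rm ref}$ be that of the reference. An overline denotes the average over steps, gates, and Born outcomes.

Our starting point is the variable $W=3X$, for which Eq. (1) reads

$$
\begin{aligned}
\mathsf B:&\quad W\mapsto 2W+\Delta-3b\,2^L, &&\Delta=3(a-2m),\\
\mathsf C:&\quad W\mapsto (W+\Delta)/2+(1+b)2^{L-1}, &&\Delta=2-4b-3m.
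\end{aligned}\tag{2}
$$

Here $m$ is the parity of $W$, and $b=1$ exactly when $W\ge3\cdot2^{L-1}$. Apart from the shift, a step changes the leading digits and adds an integer $|\Delta|\le9$ at the other end. The global addition has disappeared.

This change of variables costs little entanglement. Split $X=2^{L-j}X_A+X_{\bar A}$, and likewise $W$. Then

$$
W_A=3X_A+u,\qquad W_{\bar A}=3X_{\bar A}-2^{L-j}u,\qquad u\in\{0,1,2\}.\tag{3}
$$

The isometry $|X\rangle\mapsto|W\rangle$ is therefore a sum of three product operators across any cut.

*Control transition.* We first locate the control transition of the quantum model. Its position agrees with the classical result [4] and the numerics of Ref. [3]. All proofs are in the Supplemental Material.

**Proposition 1.** *Let $t\ge L^2$ and $L\to\infty$.*

*(a) For $p<1/2$, $\overline{\langle\mathcal O\rangle}\to0$.*

*(b) For $p>1/2$, $\overline{\langle\mathcal O\rangle}\to1$, and $\overline{S_A}$ and $\overline{S_{\rm ref}}$ stay bounded.*

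*(c) For $p=1/2$, $t=L^2$, and a reference maximally entangled with the whole chain, $\overline{S_{\rm ref}}\ge cL$ for some $c>0$.*

*Entanglement transition.* Let $w_A(\chi)$ be the Schmidt weight across the cut that lies outside the $\chi$ largest values. Our main result is the following.

**Theorem 2.** *There is a $p_1<1/2$ such that every $p\in(p_1,1/2)$ admits constants $C,c>0$ with the following property. For all even $L$, all times, all initial states, and all cuts,*

$$
\overline{S_A}\le C+\zeta,\qquad \overline{w_A(\chi)}\le C\chi^{-c}+\zeta,\qquad \overline{S_{\rm ref}}\le\zeta,
$$

*where $\zeta=CL^2e^{-c\min\{t/L,\,L\}}$.*

The error $\zeta$ is negligible after a time $O(L\log L)$, and it is exponentially small in $L$ at the times of order $L^2$ used in Refs. [3,8]. Any volume-law phase thus ends strictly before control begins.

The mechanism is geometric. Let a pointer move up at each $\mathsf B$ step and down at each $\mathsf C$ step. It drifts at speed $\epsilon=1-2p$ and circles the chain in time $L/\epsilon$. Its history is a tree, in which $\mathsf B$ creates a digit and $\mathsf C$ measures the youngest one. The digits that survive form a line, the spine, which supplies the input to the next round.

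Old digits enter the tree only when the pointer is near its running maximum. For small $\epsilon$ this almost always happens on long side branches that are later measured away. These branches, and the spine itself, contain rare stretches of nearly classical gates where the measurement record fixes everything that passes through, including the carries. Cutting there leaves only finite clusters. The cuts are approximate, and a Peierls estimate for two copies of the trajectory controls the errors.

*Discussion and outlook.* Theorem 2 shows that a feedback operation can act on every qubit without tying entanglement to control. It does not conflict with the coincidence found at infinite local dimension [16], or with that found for random long-range feedback gates [11].

The control transition does leave an entanglement signature. By Proposition 1 and Theorem 2, the entropy of a maximally entangled reference at $t=L^2$ is extensive at $p=1/2$ and bounded at nearby rates on both sides. It therefore develops an isolated peak. Since the clusters in our proof have length of order $1/\epsilon$ with a large prefactor, it is plausible that chains of 24 qubits cannot resolve the intermediate phase.

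We have not proved that a volume-law phase exists at small positive $p$, and we do not treat $\overline{S_A}$ at exactly $p=1/2$. Our $p_1$ is extremely close to $1/2$ and should not be read as an estimate of the entanglement threshold. Simulations in the variable $W$ may be able to locate that threshold.

---

# Supplemental Material

Logarithms are base 2. We write $q=1-p$, $\epsilon=1-2p$, and $\theta=p/q$. Unless stated otherwise, $C$ and $c$ are positive constants that may depend on $p$.

## S1. Sum over paths

The *environment* consists of the sequence of steps and the numbers $|U_{au}|^2$ of all gates. A *path* is an initial string together with an output $a$ for each gate. By Eq. (1), it determines all later strings and a measurement record.

For a set $E$ of paths, let $\Psi_{E,\mu}$ be the sum of amplitude times final basis state over the paths in $E$ with record $\mu$. The initial amplitude is a vector in the reference space. Summing over all paths gives the unnormalized trajectory $\Psi_\mu$.

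**Lemma 1.** *Given the environment, the mean of $\sum_\mu\|\Psi_{E,\mu}\|^2$ is the probability of $E$ in the following Markov chain: the initial string has its Born distribution, and each gate sends $u$ to $a$ with probability $|U_{au}|^2$.*

*Proof.* Take two distinct paths with the same record and final string, and consider the last step before which their strings differ. It is not a $\mathsf C$ step, since that step is injective for a given outcome. It is therefore a $\mathsf B$ step at which the gate inputs differ. Multiplying the columns of that gate by independent uniform phases preserves both Haar measure and the environment, so the cross term averages to zero. The diagonal terms give the claim. ∎

The lemma is unchanged if some digits of the final $W$ are added to the record.

## S2. Random walk and local network

Sections S2–S6 prove Theorem 2, so here $\epsilon>0$ is small. Put $\nu=\lfloor\min\{L,\epsilon t/(4L)\}\rfloor$. By enlarging $C$, we may assume that $\nu$, and hence $L$, exceeds any given $p$-dependent constant.

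### Excursions

Let the height $h_s$ rise by one at a $\mathsf B$ step and fall by one at a $\mathsf C$ step. For bookkeeping, continue the steps and gates independently to all integer times. Let $M_s$ be the running maximum, normalized by $M_t=0$, and call $d_s=M_s-h_s$ the *depth*.

The *excursion* $e_i$ is the part of the walk between its first visits to $i$ and $i+1$. It has length $|e_i|$ and maximal depth $d(e_i)$. Let $\mathbb P_0$ be the law under which the excursions are independent first-passage excursions. The actual law $\mathbb P$ differs only in that $e_0$, which contains time $t$, is biased by its length. The length has mean $1/\epsilon$ and an exponential tail, so Cauchy–Schwarz gives

$$\mathbb P(F)\le C\,\mathbb P_0(F)^{1/2}\tag{S1}$$

for any event $F$ concerning the excursions and their gates. The gambler's-ruin formula gives

$$\mathbb P_0\big(d(e)<n\big)=\frac{1-\theta^n}{1-\theta^{n+1}}.\tag{S2}$$

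Define the *reach* $\rho_i=d(e_i)+2\log|e_i|$. Equation (S2), the bound $\theta\le e^{-2\epsilon}$, and Markov's inequality for $|e|$ show that, for small $\epsilon$,

$$\mathbb P_0(\rho>x)\le5\epsilon e^{-\epsilon x}\qquad(x\ge1/\epsilon).\tag{S3}$$

Let $t_0$ be the time of the first visit to $-(\nu+5)L$. We assume that $t_0\ge0$ and that $\rho_i\le L/4$ for $-(\nu+5)L\le i\le0$. The mean of $t-t_0$ is at most $t/2+C$, so these assumptions fail with probability at most $Ce^{-cL}$. We condition on earlier gates and outcomes and regard the state at $t_0$ as an arbitrary initial state.

### The tree

Each $\mathsf B$ step creates a vertex, which is a child of the current *tip* and becomes the new tip. Each $\mathsf C$ step removes the tip. The vertices that are never removed form the *spine*, with one at each height. All others are called *finite*.

Under $\mathbb P_0$, an upward step is eventually undone with probability $\theta$. Conditioning on this shows that each vertex independently has $n$ finite children with probability $qp^n$. The tree is thus a spine carrying independent Galton–Watson forests of mean offspring $\theta<1$. We need two facts about it.

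1. A finite vertex has a descendant $D$ levels above it with probability at most $1/D$, by comparison with the case $\theta=1$.
2. Consider chains of $D$ successive descendants starting from a finite vertex of a given height. Their expected number is $\theta^{D+1}/(1-\theta)\le1/\epsilon$. Under this counting measure, the forests born before and after each link, and the subtree at the end, are independent with the above law. This follows from $qp^{n+n'+1}=\theta\,(qp^n)(qp^{n'})$.

### The network

At time $s$, the binary digit of $W$ with weight $2^{h_s-k}$ is assigned height $k$. If $k>M_s-L+1$, we store it at the vertex of height $k$ on the ancestral line of the tip. The rest of $W$ is the integer $G=\lfloor W/2^{L-1-d_s}\rfloor$. We store it at the ancestor of height $M_s-L+1$, called the *keeper*.

By Eq. (2), a step starting at depth $d$ consists of three operations.

1. The keeper supplies $b=\mathbf 1[G\ge3\cdot2^d]$, and the tip supplies its digit $m$. A $\mathsf B$ step then creates a new tip with digit $0$.
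2. The tip receives $\Delta$. A vertex with digit $w$ that receives an integer $u$ keeps $(w+u)\bmod2$ and passes the carry $\lfloor(w+u)/2\rfloor$ to its parent. The keeper adds its incoming carry to $G$. A $\mathsf C$ step then removes the tip.
3. The keeper adds $-3b\,2^d$ to $G$ in a $\mathsf B$ step, or $(1+b)2^{d+1}$ in a $\mathsf C$ step. If $M$ increases, the result is a digit $\tau\in\{0,1,2\}$. It is handed to the next keeper, which sets $G=2\tau+w$, where $w$ is its own digit.

Each *tree edge* holds the value of $m$ read when the child was created, all carries passed along it, and any $\tau$ handed along it. Each step also has a *feedback edge*, holding $b$, which joins the keeper to the vertex created or removed. A vertex holds the history of its digit or of $G$, and the output of the gate that created it.

Paths correspond bijectively to assignments of these variables that obey the three rules. The amplitude of a path with a prescribed record is the initial amplitude times a product over vertices. Each factor depends only on the variables of one vertex and its edges.

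## S3. Edges fixed by the measurement record

Call a variable *known* if it is determined by the environment and the record.

Let $y=2^{-L}W-(1+b)$, so that $|y|\le1$ is the distance of $2^{-L}W$ from $\{1,2\}$. Equation (2) gives

$$
2^{-L}W'=\begin{cases}1+(1-b)+2y+2^{-L}\Delta&(\mathsf B),\\ 1+b+y/2+2^{-L-1}\Delta&(\mathsf C).\end{cases}\tag{S4}
$$

Within an excursion, the deviation from the displayed integer is therefore at most $2^{-d}(1+9\cdot2^{\rho-L})$ at depth $d$. This is less than $1/2$ when $d\ge2$.

Call a time *deep* if $d_s\ge3$ and *shallow* otherwise. Starting from a deep time, $\mathsf B$ flips $b$ and $\mathsf C$ preserves it. Hence one value of $b$ determines all values in a *deep period*, meaning a maximal interval of deep times.

A gate is *within $\delta$* of a permutation $g$ if $|U_{g(u),u}|^2\ge1-\delta$ for all $u$. This has positive Haar probability. The gate *misfires* on a path if its output is not $g$ of its input.

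We write words of steps in time order. A *probe* is a word $\mathsf{BC}$ whose gate is near the identity. Unless it misfires, its measurement reveals the value of $b$ used in its $\mathsf B$ step.

### Guards

For $\delta\le1/2$, put $r=\lceil\log(1/\delta)\rceil+7$. A *$\delta$-guard* is a chain $v_0,\dots,v_r$ created by the last $r+1$ steps of the word

$$\mathsf B^{r+5}\,\mathsf C^{r+5}\;\mathsf{BC}\;\mathsf B^{r+1},$$

subject to three conditions.

- Either $v_r$ is on the spine, or the steps beginning with its removal are $\mathsf C^r\,\mathsf{BC}$.
- The one or two displayed pairs $\mathsf{BC}$ are probes, with gates within $\delta/(r+3)$ of the identity.
- The gate creating $v_i$ is within $\delta/(r+3)$ of $\mathbb 1\otimes\sigma_x^{x_i+i}$, where $(x_0,\dots,x_r)=(0,1,1,0,\dots,0)$.

The prefix $\mathsf B^{r+5}\mathsf C^{r+5}$ ensures that the creation and the removal of the chain each share a deep period with a probe.

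The *load* of the guard is the sum of $2^{-n}$ over all steps that create or remove a descendant of $v_r$, where $n\ge1$ is the level of that descendant above $v_r$.

**Lemma 2.** *Suppose a guard has load at most $2^{r-6}$ and none of its gates misfires. Then the value $m$ and all carries on the edge $v_0v_1$ are known. After $v_r$ is created, and until it is removed, no carry enters $v_1$, whose digit is known.*

*Proof.* The first probe determines $b$ throughout the creation of the chain. Since $b$ alternates, the bits written into $X$ are $x_0,\dots,x_r$ or their complements, and we know which. The values of $m$ and $\Delta$ used to create $v_1,\dots,v_r$ are thus known, and so are the resulting carries.

At this point $X\bmod2^r$ is $3\cdot2^{r-2}$ or $2^{r-2}-1$. Hence

$$W\bmod2^r\in\{2^{r-2},\ 3\cdot2^{r-2}-3\}.$$

While $v_r$ exists, later additions change this number by at most $9\cdot2^{r-6}<2^{r-2}-3$, in units of the digit at $v_r$. It never crosses a multiple of $2^{r-1}$, so no carry enters $v_1$.

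If the chain is removed, the second probe determines $b$ during the steps $\mathsf C^r$. Their outcomes then determine their increments $\Delta$. Reversing these $r$ steps modulo powers of two recovers the digits of $v_1,\dots,v_r$ before the descent. This determines the remaining carries. ∎

### Doors

Fix an integer $D\ge3$. A *door* at height $k$ is a $\delta$-guard on the spine, with $v_0$ at height $k$, such that:

- $e_{k+L}$ begins with $\mathsf C\,\mathsf{BC}\,\mathsf{BC}$, with both gates within $\delta$ of the identity;
- $d(e_{k+L})\ge4D$.

We call $e_{k+L}$ the *door excursion*. Its keeper is $v_1$.

**Lemma 3.** *If Lemma 2 applies to the guard and the two additional gates do not misfire, then all variables on $v_0v_1$ and all feedback edges of the door excursion are known.*

*Proof.* No carry enters $G$ during this excursion. Initially $G=2\tau+w\in\{0,\dots,5\}$, with $w$ known. By rule 3, the probes reveal $\beta=\mathbf 1[G\ge3]$ and $\beta'=\mathbf 1[G+2-4\beta\ge3]$.

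For $G=0,2,4$ the pairs $(\beta,\beta')$ are $00,01,10$. For $G=1,3,5$ they are $01,10,11$. Hence $G$ is known, which determines $\tau$ and every value of $b$ in the excursion. ∎

## S4. Coarse graining

Let $\ell=\lceil\Lambda/\epsilon\rceil$ and $D=\lceil\eta/\epsilon\rceil$. We will choose $\Lambda$ large and then $\delta,\eta,\delta',\epsilon$ small, in that order.

Partition the heights, periodically with period $L$, into *cells* of length between $\ell$ and $2\ell$. A cell is adjacent to its two neighbors and to its translates by $\pm L$. Distances between cells refer to this graph.

An excursion with $\rho_i>\ell$ *spoils* every cell that meets $[i-2\rho_i-10\ell,\ i+10\ell]$. If a height $l$ is within $10\ell$ of an unspoiled cell, then

$$\rho_i\le\max\{\ell,(i-l)/2\}\qquad\text{for all }i\ge l.\tag{S5}$$

In particular, no excursion with $i>l+\ell$ visits $l$, so a finite vertex at height $l$ has no descendant above $l+\ell$.

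The *local load* of a guard counts only the terms with $n\le\ell$. If $v_r$ has height $l$, Eq. (S5) bounds the omitted terms by

$$(\ell+1)2^{-\ell/2}+\sum_{n>2\ell}2^{-n/2}\le1.$$

A local load of at most $2^{r-7}$ therefore suffices for Lemma 2.

Call a vertex *tall* if its height is a multiple of $D$, it has a descendant $D$ levels above it, and its ancestor $D$ levels below is finite. We ask three things of a cell.

- **(G1)** For each $i$ in the cell, some $e_{i'}$ with $i'>i$ descends to height $i-4D$.
- **(G2)** The cell contains at most $\delta/\delta'$ tall vertices. Each has a $\delta'$-guard among its $D$ nearest ancestors.
- **(G3)** The cell contains a door.

Each of these guards must have local load at most $2^{r-7}$, for its own value of $r$.

A cell is *good* if (G1)–(G3) hold after all excursions farther than $5\ell$ from it are replaced by single upward steps. The conditions on $e_{k+L}$ are still read from the original walk. For an unspoiled cell, Eq. (S5) shows that the replacement makes no difference.

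In each good unspoiled cell, we *select* one door and one guard per tall vertex, by a rule depending only on the environment.

**Lemma 4.** *For every $\kappa>0$, the parameters can be chosen so that, for all sufficiently small $\epsilon$, large $L$, and every finite set $\mathcal S$ of cells:*

*(a) With $\mathbb P_0$-probability at most $\kappa^{|\mathcal S|}$, every cell of $\mathcal S$ is spoiled or not good.*

*(b) If all cells of $\mathcal S$ are good and unspoiled, the chain of Lemma 1 misfires at a selected gate of each of them with probability at most $\kappa^{|\mathcal S|}$.*

*Proof.* We first treat spoiling, then bound the failure probability of each condition in a single cell, and finally combine the bounds.

**Spoiling.** An excursion of reach $\rho>\ell$ spoils at most $24\rho/\ell$ cells. It can spoil a given cell from at most $25\rho$ positions. Let $Z$ count the pairs of an excursion and a cell of $\mathcal S$ that it spoils. Independence gives

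$$\mathbb E_0e^{\lambda Z}\le\exp\!\Big(|\mathcal S|\;\mathbb E_0\big[25\rho\,e^{24\lambda\rho/\ell};\ \rho>\ell\big]\Big).$$

By Eq. (S3), the inner expectation tends to zero as $\Lambda\to\infty$ at fixed $\lambda$, uniformly in small $\epsilon$. For large $\Lambda$, all cells of $\mathcal S$ are thus spoiled with probability at most $e^{(1-\lambda)|\mathcal S|}$, and $\lambda$ is arbitrary.

**Condition (G1).** Call $i$ *exposed* if $d(e_{i+n})<n+4D$ for all $n\ge1$. By Eq. (S2) the product of these probabilities telescopes to $u=1-\theta^{4D+1}$.

Condition on $i$ being the largest exposed height in the cell, an event that involves only excursions after $e_i$. Then $i-n$ is exposed with probability

$$\frac{u}{1-\theta^{4D+1+n}}\ge\frac{u}{2\epsilon(4D+1+n)}.$$

The cell and the $\ell$ heights below it contain at most $3\ell u$ exposed heights on average. Therefore

$$\mathbb P_0(\text{G1 fails})\le\frac{6\epsilon\ell}{\sum_{n=1}^{\ell}(4D+1+n)^{-1}}\ \xrightarrow[\epsilon\to0]{}\ \frac{6\Lambda}{\ln(1+\Lambda/4\eta)}.$$

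This vanishes as $\eta\to0$.

**Loads.** Suppose that $v_r$ continues into a chain with at most two unconditioned forests at each level. A forest has at most one vertex per generation on average, and each vertex accounts for at most two steps. The mean load from the chain and its forests is thus at most

$$\sum_{n\ge0}2\cdot2^{1-n}+\sum_{n\ge1}2^{1-n}=10.\tag{S6}$$

**Condition (G2).** The cell contains at most $3\Lambda/\eta$ multiples of $D$. By the two facts in Sec. S2, it contains at most $3\Lambda/\eta^2$ tall vertices on average. Their number exceeds $\delta/\delta'$ with probability at most $3\Lambda\delta'/(\delta\eta^2)$.

Along the lower half of the chain below a tall vertex, try guard positions spaced $r+2$ apart. Their words and gates involve disjoint forests and links. Each trial therefore succeeds independently, with probability bounded below in terms of $\delta'$ alone. Some trial succeeds with probability tending to one as $\epsilon\to0$.

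Take the lowest success. The forests above it are unconditioned, so by Eq. (S6) their load, together with that of the chain, exceeds $2^{r-8}$ with probability at most $20\delta'$. The subtree at the end of the chain has unconditioned mean load at most $2^{r+1-D/2}$. By fact 2, the expected number of chains for which this contribution exceeds one tends to zero with $\epsilon$.

The expected number of tall vertices without a suitable guard is therefore at most $60\Lambda\delta'/\eta^2+o(1)$. Both failure probabilities are small once $\delta'$, and then $\epsilon$, are small.

**Condition (G3).** Goodness depends on two independent groups of excursions, those near the cell and those in its translate by $L$. We may thus read the conditions on $e_{k+L}$ from an independent walk.

By Eq. (S2), $\mathbb P_0(d(e)\ge4D)\ge\theta^{4D}/(4D+1)$. Heights spaced $r+2$ apart are therefore doors independently, each with probability at least $c_\delta/D$, where $c_\delta>0$ depends only on $\delta$. The probability of finding none is at most $\exp(-c'_\delta\Lambda/\eta)$, which vanishes as $\eta\to0$. By Eq. (S6), the lowest door violates the load condition with probability at most $10\delta$.

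**Combination.** Adding the probability of spoiling, a given cell fails to be good with arbitrarily small probability. Each cell shares its relevant excursions with at most an absolute number of other cells. Any set of cells thus contains a fixed fraction whose goodness events are independent. In (a), at least half of $\mathcal S$ is spoiled or at least half is not good. Summing over the at most $2^{|\mathcal S|}$ choices of that half proves (a).

For (b), a fixed fraction of the cells have disjoint sets of selected gates. Given the past, a gate within $\delta''$ of its permutation misfires with probability at most $\delta''$. These tolerances sum to at most $4\delta$ per cell. A union bound over one gate in each of these cells proves (b) for small $\delta$. ∎

## S5. Confinement of network clusters

We consider only cells within distance $\nu$ of the *last row*, the cells meeting $(-L,0]$. Fix two paths with the same record. A cell is *bad* if any of the following holds:

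- it is spoiled or not good;
- it is within distance 10 of the cell containing height $0$;
- one of its selected gates misfires in either path.

The second clause affects only a bounded number of cells. It ensures that, in any cell that is not bad, each selected guard word and door excursion lies wholly between $t_0$ and $t$ or wholly after $t$. Those after $t$ contribute nothing to the network.

For each cell that is not bad, *cut* the following edges:

1. the edge $v_0v_1$ of each selected guard, including that of the door;
2. the feedback edges of the door excursion;
3. the feedback edges of all steps that start in a deep period containing a probe of a selected guard.

By Sec. S3, the two paths agree on every cut edge. We call the components of the cut tree *pieces*, and reserve *component* for the network including the uncut feedback edges.

**Lemma 5.** *If no cell within distance 20 of a vertex is bad, its component lies within distance 20 of it.*

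*Proof.* Take a step of $e_i$ in this neighborhood whose feedback edge is uncut, and consider the last shallow time before the step. That time belongs to $e_i$. From then until the end of the step, the tip crosses no cut tree edge: any such crossing starts in a deep period containing a probe, so our feedback edge would have been cut. The feedback edge therefore ends in the piece containing the tip at that shallow time.

This tip has height at least $i-2$. By (G1), the walk later descends to $i-4D$, so the tip has a tall ancestor between $D$ and $2D$ levels below it. By (G2), a selected finite guard lies at most $D$ levels farther down. Consequently the piece contains no spine vertex, and its root is higher than $i-3D-2$.

Suppose this piece received uncut feedback edges from excursions on both sides of a selected door excursion $e_l$. Its root would exist throughout $e_l$, and so have height at most $l-4D$. This contradicts the preceding bound, applied to the later excursion. The feedback edges of $e_l$ itself are cut. Hence all uncut feedback edges of the piece come from keepers on a single spine segment between consecutive selected doors.

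A component is therefore either one piece, or the piece containing such a segment together with spine-free pieces that it feeds, about $L$ levels higher. Every cell in the neighborhood has a door, and finite subtrees there have height at most $\ell$. Each piece thus spans at most four cells, which proves the claim. ∎

## S6. Two-copy estimate

Fix a large integer $n$, and let $g(k)$ be the distance modulo $L$ from $k$ to $\{0,j\}$. Assume $d_t<n$, which fails with probability $\theta^n$.

Add to the record the leading digit $\lfloor W/2^L\rfloor$ of the final register, and its binary digits at heights with $g(k)\le n$. This *buffer* includes $G$ and both sides of the cut, and it takes at most $3\cdot2^{4n+2}$ values. Let $A'$ be the set of heights of the remaining digits to the left of the cut, and put

$$f(k)=\min\{g(k)/(4\ell),\ \nu/2\}.$$

Join bad cells at distance at most 50 into *clusters*. Call a set of cells that is connected in this sense *long* if, for some $k\in A'$, it comes within distance 20 of the cell of $k$ and has at least $f(k)/100$ cells.

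### Exchanging the two copies

Suppose the component of the vertex storing the final digit $k\in A'$ extends beyond distance $f(k)$. Follow a network path up to that distance. By Lemma 5, each of its vertices is within distance 20 of a bad cell. Each edge either moves by at most three cells, or is a feedback edge of an excursion that spoils the intervening cells of the upper row. We thus obtain a long cluster.

For a pair of paths with no long cluster, let $\Omega$ be the union of the components of the vertices storing $A'$. It contains no vertex present at $t_0$, and no vertex storing an unrecorded digit to the right of the cut.

Exchange the variables of the two paths throughout $\Omega$. Since the paths agree on cut edges, this produces two valid paths with the same record and the same product of amplitudes. Whether a gate misfires depends only on the variables at the vertex it creates. The exchange therefore preserves the set of bad cells, hence $\Omega$, and is an involution. On the final strings it exchanges exactly the digits in $A'$.

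Let $\Phi_\mu$ be the contribution to $\Psi_\mu\otimes\Psi_\mu$ from pairs that do have a long cluster. We have shown that $\Psi_\mu\otimes\Psi_\mu-\Phi_\mu$ is invariant under the operator $\mathrm{SWAP}$ on $A'$. Write $p_\mu=\|\Psi_\mu\|^2$, and let $\lambda_\mu$ be the largest Schmidt weight of the normalized state. The purity is at most $\lambda_\mu$, so

$$
p_\mu(1-\lambda_\mu)\le\frac{\langle\Psi_\mu\otimes\Psi_\mu|\,1-\mathrm{SWAP}\,|\Psi_\mu\otimes\Psi_\mu\rangle}{p_\mu}\le2\|\Phi_\mu\|.\tag{S7}
$$

### Peierls sum

Amplitudes can interfere, so we need an exact expansion rather than a union bound. Inclusion–exclusion gives

$$
\mathbf 1[\text{there is a long cluster}]=\sum_{\mathcal F}(-1)^{|\mathcal F|+1}\,\mathbf 1[\text{each member of }\mathcal F\text{ is a cluster}],
$$

where $\mathcal F$ runs over nonempty families of disjoint long sets.

Fix a family whose indicator is not identically zero, and let $\mathcal S$ be its union. The indicator says that all cells of $\mathcal S$ are bad and that no cell on its outer boundary is bad. Given the environment, let $\mathcal S_1\subset\mathcal S$ consist of the cells that can be bad only through a misfire.

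Specify the subset of $\mathcal S_1$ in which the first path misfires. The second path must then misfire in all the others, and neither may misfire on the boundary. This writes the event as a disjoint union of at most $2^{|\mathcal S|}$ products $E\times E'$. For each of them, Cauchy–Schwarz and Lemmas 1 and 4(b) give

$$
\mathbb E\Big[\sum_\mu\|\Psi_{E,\mu}\|\,\|\Psi_{E',\mu}\|\ \Big|\ \text{environment}\Big]\le\kappa^{|\mathcal S_1|/2}.
$$

By Eq. (S1) and Lemma 4(a), a given choice of $\mathcal S_1$ has probability at most $C\kappa^{|\mathcal S\setminus\mathcal S_1|/2}$. The constant absorbs the cells declared bad near height $0$. Summing over $\mathcal S_1$, the family contributes at most $C(4\sqrt\kappa)^{|\mathcal S|}$. Hence

$$
\mathbb E\sum_\mu\|\Phi_\mu\|\le C\Big[\exp\Big(\sum_{\mathcal K\text{ long}}(4\sqrt\kappa)^{|\mathcal K|}\Big)-1\Big].
$$

The number of connected sets of $s$ cells containing a given cell is at most $C_0^s$, with $C_0$ absolute. Choose $\kappa$ so that $4\sqrt\kappa\,C_0\le e^{-1}$. Through Lemma 4, this fixes $p_1$. The sum in the exponent is then at most

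$$C\sum_{k\in A'}e^{-f(k)/100}\le Ce^{-cn}+CLe^{-c\nu}.$$

Restoring the excluded walks and using Eq. (S7),

$$
\mathbb E\sum_\mu p_\mu(1-\lambda_\mu)\le Ce^{-cn}+CLe^{-c\nu}.\tag{S8}
$$

This holds trivially when its right side exceeds one, and it extends to all $n$ by enlarging $C$.

### Proof of Theorem 2

Fix the physical record, and replace the state for each value of the buffer by its leading Schmidt term. The errors for different buffer values are orthogonal, and the resulting vector has Schmidt rank at most $3\cdot2^{4n+2}$. By Eq. (3), returning from $W$ to $X$ is a contraction that multiplies the rank by at most three. Therefore

$$\overline{w_A(2^{4n+6})}\le Ce^{-cn}+CLe^{-c\nu},$$

which is the second inequality of the theorem.

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the Schmidt weights of the trajectory. Gibbs' inequality with the comparison weights $1/(2i^2)$ gives

$$S_A\le1+2\sum_i\lambda_i\log i\le1+2\sum_{n=0}^{L-1}w_A(2^n).$$

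Averaging proves the area law.

For purification, repeat the argument with no buffer, with the entire final register in place of $A'$, and with $f=\nu/2$. The set $\Omega$ again avoids the initial vertices, so the exchange swaps the two chains and leaves the references alone. The largest eigenvalue $1-x$ of the reference state thus satisfies $\overline x\le CLe^{-c\nu}$. That state has rank at most $2^L$, so $S_{\rm ref}\le2\sqrt x+Lx$. This gives the last inequality. ∎

## S7. Control transition

We now prove Proposition 1, with $p$ no longer restricted to be near $1/2$.

### Below the transition

By Lemma 1, the averaged distribution of $X$ is that of the chain with independent uniform outputs $a$. Fix adjacent qubits at least $\sqrt L$ from both ends, with heights $l$ and $l+1$ at time $t$. With probability tending to one, $d_t\le\sqrt L/2$ and the last $L$ ancestors of the tip were created after time zero. Reading the walk backward from $t$ shows that these ancestors carry independent forests with the law of Sec. S2.

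Fix $r\ge8$. Search the ancestral line between heights $M_t-L+1$ and $l$ for vertices $v_1,\dots,v_r$ created by consecutive $\mathsf B$ steps whose outputs give $X\equiv3\cdot2^{r-2}\pmod{2^r}$. Trials in disjoint blocks succeed independently with fixed positive probability. By Eq. (S6), the lowest success has load at most $2^{r-6}$ up to time $t$, except with probability $10\cdot2^{6-r}$.

As in Lemma 2, no carry then enters $v_1$, whatever the later outputs are. The later values of $b$ are therefore independent of those outputs.

Now flip the high output bit of the gate that created the ancestor at height $l+1$. This preserves the probability measure and the event just described. All later values of $b$ are unchanged. So are all later values of $m$, because the tip stays above $l$. By Eq. (1), the final $X$ changes by $\pm2^{h_t-l}$, which flips the bit at height $l$ and preserves the one at $l+1$.

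The mean of their $ZZ$ correlation is thus at most $10\cdot2^{6-r}+o(1)$ in absolute value. Since $r$ is arbitrary and the ends of the chain contribute $O(L^{-1/2})$ to $\mathcal O$, part (a) follows.

### Above the transition

Iterating Eq. (S4) shows that, on every path,

$$2^L|y_t|\le Q:=2^{L+h_t-h_0}+9\sum_{s=1}^t2^{h_t-h_s}.$$

For $p>1/2$, choose $\alpha\in(0,1)$ with $q2^\alpha+p2^{-\alpha}<1$. Then $\mathbb E\,Q^\alpha\le C$ for $t\ge L^2$, so $\mathbb E\log(2+Q)\le C$.

The state is supported on $O(1+Q)$ strings, all within $Q/3$ of $2^L/3$ or $2^{L+1}/3$. Each of them alternates except in its last $\log(2+Q)+O(1)$ bits. This proves part (b).

### At the transition

Set $h_0=0$. By Donsker's theorem, $|h_s|\le L/8$ for all $s\le L^2$ with probability bounded away from zero. Work on this event.

Let $k=-\lceil L/4\rceil$, and call the digits of $W$ with heights in $(-3L/4,k]$ the inner block. Measure all other initial digits on the reference. By concavity, this can only decrease the average final entropy.

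Because $W\bmod2^L$ is initially uniform, the digits at heights $k+1$ and $k+2$ read $01$ with probability $1/4$. The sum of all increments $\Delta$, in units of the digit at $k+2$, is at most $9L^22^{-L/8+2}<1$ for large $L$. No carry then reaches the inner block. The operations at the leading end involve only heights at most $-7L/8+1$, so they do not touch it either.

The circuit therefore acts trivially on the inner block. That block is maximally entangled with the reference over the $2^{L/2-O(1)}$ values compatible with $W\equiv0\pmod3$. Its entropy $L/2-O(1)$ survives with probability bounded below, which proves part (c). ∎
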